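\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\OPT}{\mathrm{OPT}}

\title{Simpler Proofs of Fast Distributed Approximation for TAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{tree augmentation problem (TAP)} asks for the cheapest set of edges of a graph $G$ whose addition makes a given spanning tree $T$ 2-edge-connected. The main theorem of Censor-Hillel and Dory [OPODIS 2017] is a 2-approximation for weighted TAP in $O(h)$ rounds of the CONGEST model, where $h$ is the height of $T$.

We give a short, self-contained proof of this theorem, consisting of one recurrence and an explicit timetable for evaluating it. It needs no virtual graph, lowest common ancestors, labeling scheme or charging argument.

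We also give a new proof of their second theorem, a 4-approximation for unweighted TAP in $O(D+\sqrt{n}\log^* n)$ rounds on graphs with $n$ vertices and diameter $D$. Here a single pruning rule replaces the original case analysis.
\end{abstract}

\section{Introduction}

A spanning tree connects a network, but the failure of any one of its edges disconnects it. In the tree augmentation problem (TAP), we buy additional edges, as cheaply as possible, so that the result survives every single failure. Censor-Hillel and Dory~\cite{CHD} showed that a network can quickly compute a good augmentation for itself using only short messages. This paper gives simpler proofs of their two approximation theorems.

\subsection{Our Contributions}

Our main contribution is a short proof of the main theorem of~\cite{CHD}. The proof relies on no outside result.

\begin{restatable}{theorem}{weighted}\label{thm:w}
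Weighted TAP on a tree of height $h$ can be approximated within a factor of $2$ by a deterministic CONGEST algorithm in $O(h)$ rounds.
\end{restatable}

The longest proof in~\cite{CHD} is that of the following companion theorem for tall trees. We prove it with a different algorithm. The only outside tools are pipelined broadcast and the tree partition of Kutten and Peleg, both of which the original proof also uses.

\begin{restatable}{theorem}{unweighted}\label{thm:u}
Unweighted TAP in a graph with $n$ vertices and diameter $D$ can be approximated within a factor of $4$ by a deterministic CONGEST algorithm in $O(D+\sqrt{n}\log^* n)$ rounds.
\end{restatable}

\subsection{Technical overview of our proofs}

\subsubsection*{Weighted TAP}

The proof in~\cite{CHD} simulates a virtual graph using the labeling scheme of~\cite{AGKR} for lowest common ancestors (LCAs), and passes altered edge weights up the tree. To show optimality in the virtual graph, it assigns costs to the tree edges and proves four claims about them, using two decompositions of the tree into paths. A double induction then bounds the running time.

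We instead ask for a set of directed edges that leaves every subtree. An endpoint of an edge sees which subtrees the edge leaves by comparing two lists of ancestors, so the virtual graph and the labels are not needed. Every number sent up the tree is \emph{defined} as the optimum of a subproblem, so optimality needs no separate certificate. Finally, each number is sent in a round given by a formula, which makes the running time immediate.

The simplification lies in the proof and not in the choice of edges. The altered weights of~\cite{CHD} turn out to be the differences $f(v,a)-f(v)$ of the optima defined in Section~\ref{sec:w}, so the two algorithms have the same output up to ties.

\subsubsection*{Faster unweighted TAP}

The algorithm of~\cite{CHD} breaks $T$ into fragments and treats leaf edges, edges between fragments, and edges inside fragments in three stages. Its analysis splits the output into two classes and the optimum into three, and builds several mappings between them.

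We begin by selecting the roots of \emph{all} the fragments, which makes the greedy choices in different fragments independent. Then, whenever one directed edge leaves the subtrees of three selected vertices, we discard the middle one, which is redundant. When no such triple remains, each directed edge of the optimum accounts for at most two selected vertices.

\medskip\noindent
\textbf{Roadmap:} Section~\ref{sec:w} proves Theorem~\ref{thm:w} and Section~\ref{sec:u} proves Theorem~\ref{thm:u}. The two proofs share only Section~\ref{sec:pre}. Section~\ref{sec:dis} contains closing remarks.

\subsection{Related Work}

\subsubsection*{Sequential algorithms for TAP}

Losing a factor of 2 to reach an exactly solvable directed problem goes back to Frederickson and J\'aJ\'a~\cite{FJ} and to Khuller and Thurimella~\cite{KT}. Claim~\ref{cl:two} is this classical reduction, written with two opposite arcs per edge as in Khuller and Vishkin~\cite{KV}. The resulting problem amounts to covering a rooted tree by ancestor--descendant paths. It is well known that dynamic programming solves it sequentially (see, e.g., the remarks in~\cite{ACCRS,TZ}). Our observation is that such a program can run directly on the network in $O(h)$ rounds, and that nothing more is needed for Theorem~\ref{thm:w}.

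\subsubsection*{Related work in the distributed setting}

\textbf{Fragments and LCAs:} Nanongkai and Su~\cite{NS} use the partition of Kutten and Peleg~\cite{KP} to compute subtree sums and LCAs. The exchange of ancestor lists across an edge and the merging vertices in Lemma~\ref{lem:tools} come from their work.

\medskip\noindent
\textbf{Covering by paths:} Agarwal et al.~\cite{ACCRS} give a 2-approximation for the path covering problem, in a model where tree edges on a common path exchange large messages directly. Our selection step in Section~\ref{sec:u} is the usual bottom-up greedy rule, which also appears in~\cite{CHD}. Our pruning step adapts the familiar fact that one of any three intervals with a common point is redundant.

\subsubsection*{Follow-up works}

For weighted TAP, Dory~\cite{Dory} obtains ratio $O(\log n)$ and Dory and Ghaffari~\cite{DG} obtain ratio $4+\varepsilon$, both in $\widetilde O(D+\sqrt n)$ rounds. Neither result implies Theorem~\ref{thm:w}, and we know of no earlier proof of it besides the original.

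The closest work to Section~\ref{sec:u} is~\cite[Section 3.6.1]{DG}, which already gives a short analysis of a 4-approximation for unweighted TAP. That algorithm computes a maximal independent set in a virtual graph on the tree edges and adds two ``petals'' for each member. It rests on the labels of~\cite{CHD} and on a decomposition of $T$ into $O(\log n)$ layers, which is built there in $O((D+\sqrt n)\log n)$ rounds. Our proof needs none of this machinery and keeps the original round bound.

\subsection{Preliminaries}\label{sec:pre}

The input is a 2-edge-connected graph $G=(V,E)$ and a spanning tree $T$ with root $r$ and height $h$. Edge weights are non-negative integers of $O(\log n)$ bits, all equal to 1 in the unweighted case. An \emph{augmentation} is a set $A$ of non-tree edges such that $T\cup A$ is 2-edge-connected, and $\OPT$ is the least weight of an augmentation.

In the CONGEST model~\cite{Peleg}, a vertex may send $O(\log n)$ bits over each incident edge of $G$ in each synchronous round. Initially it knows its identifier, the weights of its edges, and its parent and children in $T$. At the end it must know which of its edges were chosen.

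We write $d(v)$ for the depth of $v$ and $T_v$ for the set of its descendants. Every vertex counts as its own ancestor and descendant.

\begin{definition}
Each non-tree edge $\{x,z\}$ gives two \emph{arcs}, $(x,z)$ and $(z,x)$, each with the weight of the edge. The arc $(x,z)$ has \emph{tail} $x$ and \emph{head} $z$. It \emph{covers} a vertex $v$ if $x\in T_v$ and $z\notin T_v$. A \emph{cover} is a set of arcs that covers every $v\ne r$, and $\tau$ is the least weight of a cover.
\end{definition}

An arc covers only ancestors of its tail. Also, since $T_v\subseteq T_a$ for every ancestor $a$ of $v$,
\begin{equation}\label{eq:down}
\text{an arc with tail in $T_v$ that covers an ancestor of $v$ also covers $v$.}
\end{equation}

\begin{claim}\label{cl:two}
The edges underlying a cover form an augmentation, and $\tau\le 2\,\OPT$.
\end{claim}

\begin{proof}
Only tree edges can be bridges of $T\cup A$. The edge from $v$ to its parent is not a bridge if and only if some edge of $A$ has exactly one endpoint in $T_v$. Hence a cover yields an augmentation, and taking both arcs of every edge of an optimal augmentation yields a cover.
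\end{proof}

\section{A Simple 2-approximation for Weighted TAP in $O(h)$ rounds}\label{sec:w}

By Claim~\ref{cl:two}, it suffices to find a cover of minimum weight.

\subsection{Finding an Optimal Cover}

Let $a\neq r$ be an ancestor of $v$. A \emph{$(v,a)$-solution} is a set of arcs with tails in $T_v$ that covers $a$ and every vertex of $T_v$. Let $f(v,a)$ be the least weight of a $(v,a)$-solution, and let $g(v,a)$ be the least weight of an arc with tail $v$ that covers $a$. Throughout, $\min\emptyset=\infty$. Put $f(v)=f(v,v)$. This value is finite, because the arcs of a cover that have their tails in $T_v$ form a $(v,v)$-solution.

With $c$ ranging over the children of $v$, we show below that
\begin{equation}\label{eq:rec}
f(v,a)=\sum_c f(c)+\min\Bigl\{\,g(v,a),\ \min_c\bigl(f(c,a)-f(c)\bigr)\Bigr\}.
\end{equation}
The algorithm evaluates this recurrence and then retraces the minima.

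\begin{enumerate}
\item Every vertex $v$ learns its own list of ancestors and the list of each neighbor in $G$. An arc $(v,z)$ covers exactly the ancestors of $v$ that are missing from the list of $z$, so $v$ now knows all the values $g(v,a)$.

\item For each ancestor $a\ne r$, the vertex $v$ computes $f(v,a)$ by~\eqref{eq:rec} and sends it to its parent in round $2h+1-d(v)-d(a)$ of this step.

\item Going down the tree, every $v\ne r$ receives a \emph{target} $a$ from its parent. A child of $r$ is its own target. If $g(v,a)$ attains the minimum in~\eqref{eq:rec}, then $v$ outputs the corresponding arc. Otherwise, $v$ passes the target $a$ to one child that attains the minimum. In both cases, $v$ tells each remaining child to be its own target.
\end{enumerate}

\subsection{Correctness Proof}

\begin{lemma}\label{lem:opt}
Equation~\eqref{eq:rec} holds, and the algorithm outputs a cover of weight $\tau$.
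\end{lemma}

\begin{proof}
Split a set of arcs with tails in $T_v$ into the part $B_v$ with tail $v$ and, for each child $c$, the part $B_c$ with tails in $T_c$. Only $B_c$ can cover vertices of $T_c$, and by~\eqref{eq:down} a part that covers $a$ also covers $v$. So the set is a $(v,a)$-solution if and only if every $B_c$ is a $(c,c)$-solution and some part covers $a$.

Once we decide which part must cover $a$, the parts can be optimized separately. If it is $B_v$, the least total weight is $g(v,a)+\sum_c f(c)$. If it is $B_c$, the least total weight is $f(c,a)+\sum_{c'\ne c}f(c')$. This proves~\eqref{eq:rec}.

Step 3 follows the best of these alternatives, so $f(v,a)$ is finite whenever $v$ has target $a$. By induction from the leaves, the arcs output in $T_v$ then form an optimal $(v,a)$-solution. Finally, a cover is exactly a union of $(c,c)$-solutions, one for each child $c$ of $r$.
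\end{proof}

\subsection{Time analysis}

\begin{lemma}\label{lem:time}
The algorithm takes $O(h)$ rounds.
\end{lemma}

\begin{proof}
The vertices first learn their depths and $h$ by a constant number of passes over $T$.

In Step 1, each vertex sends its identifier to all its neighbors. From then on, it relays to all of them each identifier that it receives from its parent. All lists are complete after $h+1$ rounds.

Step 2 ends within $2h$ rounds. The ancestors of $v$ have distinct depths, so $v$ sends at most one value per round. To compute $f(v,a)$, it needs $f(c,a)$ and $f(c,c)$ from each child $c$. Both were sent in earlier rounds, because $d(c)+d(a)$ and $2d(c)$ exceed $d(v)+d(a)$. Each finite value is the weight of at most $n$ arcs, so it fits in $O(\log n)$ bits.

Step 3 is one pass down $T$. One more round informs the heads of the chosen arcs.
\end{proof}

\weighted*

\begin{proof}
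By Lemmas~\ref{lem:opt} and~\ref{lem:time}, we find a cover of weight $\tau$ in $O(h)$ rounds. By Claim~\ref{cl:two}, its edges form an augmentation of weight at most $\tau\le 2\,\OPT$.
\end{proof}

\section{A Simple 4-approximation for Unweighted TAP in $O(D+\sqrt n\log^* n)$ rounds}\label{sec:u}

All weights are now 1. By Claim~\ref{cl:two}, it suffices to find a cover with at most $2\tau$ arcs.

\subsection{Working with fragments}

We use two standard tools.
\begin{itemize}
\item Any $k$ messages of $O(\log n)$ bits, held anywhere in $G$, can be \emph{broadcast} to all vertices in $O(D+k)$ rounds~\cite{Peleg}.
\item The tree $T$ can be partitioned deterministically, in $O(D+\sqrt n\log^* n)$ rounds, into $O(\sqrt n)$ vertex-disjoint subtrees of diameter $O(\sqrt n)$ (\cite[Section 3.2]{KP}; see~\cite[Section 3]{NS} for this formulation).
\end{itemize}
These subtrees are the \emph{fragments}, and the \emph{root} of a fragment is its highest vertex. Let $R$ be the set of fragment roots other than $r$. The next lemma is routine and follows~\cite{NS}; we prove it for completeness.

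\begin{lemma}\label{lem:tools}
Given the fragments, each of the following takes $O(D+\sqrt n)$ rounds.
\begin{enumerate}[(a)]
\item Given an $O(\log n)$-bit value at each vertex, every vertex learns the sum, minimum or maximum of the values of its descendants, or of its ancestors.
\item Every vertex $v$ learns $|T_v|$ and its number in a preorder of $T$, and the endpoints of every non-tree edge learn the number of their LCA.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Name each fragment after its root. Each $\rho\in R$ broadcasts its name and that of its parent's fragment, so all vertices know the tree of fragments.

For descendants, each fragment aggregates its own values and broadcasts the result. For $\rho\in R$, the set $T_\rho$ is a union of fragments, so $\rho$ now knows its answer and sends it to its parent. One upward pass in each fragment gives the remaining answers.

For ancestors, a downward pass gives each vertex the aggregate over its ancestors in its own fragment. Each $\rho\in R$ broadcasts its parent's result. From these messages, each $\rho$ computes the aggregate over all its proper ancestors and sends it down its fragment.

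(b) Compute the sizes $|T_v|$ by (a). Each vertex orders its children and gives each child the value 1 plus the total size of the subtrees of the earlier children. The preorder number of $v$ is the sum of these values over its ancestors, where $r$ has value 0. So by (a), $v$ learns the \emph{interval} of numbers occupied by $T_v$.

Call a vertex \emph{merging} if it has two children whose subtrees meet $R$. These are the branching vertices of a tree with at most $|R|$ leaves, so there are at most $|R|$ of them. They identify themselves by (a) and broadcast their intervals. By relaying down each fragment, every vertex also learns the intervals of its ancestors in its fragment.

If the LCA of an edge $\{x,z\}$ lies in the fragment of neither endpoint, then the roots of these two fragments descend from different children of the LCA, which is therefore merging. So in all cases $x$ or $z$ knows the interval of the LCA. The endpoints exchange their numbers, and each reports to the other the smallest interval it knows that contains both, if any. The smallest reported interval is that of the LCA.
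\end{proof}

\subsection{Finding a Cover}

From now on we identify vertices with their preorder numbers. The \emph{apex} of an arc is the LCA of its endpoints. An arc covers an ancestor $a$ of its tail if and only if its apex is smaller than $a$. Order the arcs lexicographically by apex, tail and head. For $v\ne r$, let $e_v$ be the first arc with tail in $T_v$, and let $t(v)$ be its apex.

\begin{definition}
A vertex $u\ne r$ \emph{dominates} its ancestor $a$ if some arc covers both $u$ and $a$. A set $S\subseteq V\setminus\{r\}$ is \emph{dominating} if every $a\ne r$ is dominated by a member of $S$. A \emph{triple} $(u,v,w)$ consists of three distinct vertices covered by one arc, listed from lowest to highest.
\end{definition}

Every $u\ne r$ dominates itself, since a cover exists. By~\eqref{eq:down} and the choice of $e_u$, for an ancestor $a$ of $u$,
\begin{equation}\label{eq:dom}
u\text{ dominates }a\iff e_u\text{ covers }a\iff t(u)<a.
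\end{equation}

The algorithm has three steps.
\begin{enumerate}
\item \textbf{Selection.} Start with $I=\emptyset$. Going up the tree, add a vertex $v\notin R\cup\{r\}$ to $I$ if no proper descendant of $v$ in $I\cup R$ dominates it.
\item \textbf{Pruning.} In each fragment that meets $I$, choose as its \emph{representative} a vertex $u\in I$ of that fragment with the least $t(u)$. Let $K$ consist of $R$ and the representatives. While $K$ contains a triple, delete the middle vertex of that triple from $K$.
\item \textbf{Output.} Let $S=I\cup K$, and output $\{e_v: v\in S\}$.
\end{enumerate}

\subsection{Approximation Ratio}

\begin{claim}\label{cl:middle}
If a dominating set contains a triple $(u,v,w)$, it remains dominating without $v$.
\end{claim}

\begin{proof}
Suppose that $v$ dominates $a$. If $a$ lies on the path from $v$ to $w$, then by~\eqref{eq:down} the arc covering the triple also covers $a$, so $u$ dominates $a$. Otherwise $w$ lies on the path from $v$ to $a$. Then an arc covering $v$ and $a$ also covers $w$, so $w$ dominates $a$.
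\end{proof}

\begin{lemma}\label{lem:ratio}
The output is a cover with at most $2\tau$ arcs.
\end{lemma}

\begin{proof}
The set $I\cup R$ is dominating by construction. In any triple inside it, the lowest vertex dominates the other two. By the selection rule, these two lie in $R$ and not in $I$. Hence pruning deletes only vertices of $R$, and by Claim~\ref{cl:middle} the set $I\cup K$ stays dominating. By~\eqref{eq:dom}, the output is a cover.

Suppose that $S$ contains a triple $(u,v,w)$. Then $v,w\in R\cap K$. The final $K$ has no triple, so $u\in I$. Let $u'$ be the representative of the fragment of $u$; it is still in $K$. Since $v$ is a fragment root and an ancestor of $u$, it is an ancestor of the whole fragment of $u$. It is thus a proper ancestor of $u'\notin R$. Moreover, $t(u')\le t(u)<w$. So $e_{u'}$ covers $w$, and hence also $v$ and $u'$. This is a triple in $K$, a contradiction.

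Therefore each arc covers at most two vertices of $S$. The $\tau$ arcs of an optimal cover together cover all of $S$, so $|S|\le2\tau$.
\end{proof}

\subsection{Time analysis}

\begin{lemma}\label{lem:utime}
Given the fragments, the algorithm takes $O(D+\sqrt n)$ rounds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tools}, every $v\neq r$ learns $e_v$ and $t(v)$, as a minimum over its descendants.

For selection, each $v\ne r$ sends its parent the value $s(v)=\min\{t(u):u\in(I\cup R)\cap T_v\}$. Since $t(v)\le t(u)$ for all $u\in T_v$, we have $s(v)=t(v)$ whenever $v\in I\cup R$. So the vertices of $R$ send their values at once. Any other $v$ waits for its children and takes the minimum $m$ of their values. If $m<v$, then by~\eqref{eq:dom} it stays out of $I$, and it sends $m$. Otherwise it joins $I$ and sends $t(v)$. Fragment roots never wait, so this takes $O(\sqrt n)$ rounds.

For pruning, each fragment finds its representative in $O(\sqrt n)$ rounds. Each of the $O(\sqrt n)$ vertices $v\in K$ broadcasts $(v,|T_v|,t(v))$. By~\eqref{eq:dom}, these messages determine the triples in $K$. All vertices then run the same deletion loop locally, always taking the lexicographically first triple.

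For the output, each vertex $x$ learns the pair $(v,e_v)$ for its lowest ancestor $v\in S$, if there is one, as a maximum over its ancestors. It outputs $e_v$ if it is the tail of $e_v$, and informs the head. No arc is missed: if $v\in S$ and $e_v$ has tail $x$, then $e_u=e_v$ for every $u$ on the path from $x$ to $v$, including the lowest ancestor of $x$ in $S$.
\end{proof}

\unweighted*

\begin{proof}
Computing the fragments takes $O(D+\sqrt n\log^* n)$ rounds, and Lemma~\ref{lem:utime} bounds the rest. By Lemma~\ref{lem:ratio} and Claim~\ref{cl:two}, we obtain an augmentation with at most $2\tau\le4\,\OPT$ edges.
\end{proof}

\section{Discussion}\label{sec:dis}

In Theorem~\ref{thm:w}, the only loss comes from replacing edges by arcs, so a better ratio would need a different relaxation. In Theorem~\ref{thm:u}, the second factor of 2 comes entirely from the fragment roots. No arc covers two vertices of $I$, so $|I|\le\tau$, and the output also has at most $2\,\OPT+O(\sqrt n)$ edges. It is natural to ask whether an exactly optimal cover, and hence a 2-approximation, can be found within the same number of rounds.

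\end{document}
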